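# A short proof of the structure theorem for compact Kähler manifolds with semi-positive holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumura proved that a compact Kähler manifold with semi-positive holomorphic sectional curvature is a locally constant fibration, with rationally connected projective fibre, over a finite étale quotient of a torus. We give a short proof. The new step is to change the complex structure along the flat de Rham factor, keeping the Riemannian metric fixed, so that the manifold becomes projective. The other de Rham factor is unchanged, and a dimension count identifies it with a fibre of the maximal rationally connected fibration. The only curvature argument is one Bochner lemma, which we prove in full.

## 1. Introduction

Manifolds are connected. For a Kähler manifold with curvature tensor $R$, put $H(v)=R(v,\bar v,v,\bar v)$ for $v\in T^{1,0}$. Semi-positive holomorphic sectional curvature means $H\ge0$.

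We prove the following theorem, which is [Ma2, Theorem 1.1] together with its metric refinement [Ma2, Remark 1.2].

**Theorem A (Matsumura).** *Let $(X,g,J)$ be a compact Kähler manifold with $H\ge 0$.*

*(a) The group $\pi_1(X)$ is virtually abelian.*

*(b) There is a fibration $\phi:X\to Y$ onto a compact Kähler manifold, with fibre $N$, such that:*

1. *$\phi$ is locally constant. That is, $X\cong(\widetilde Y\times N)/\pi_1(Y)$ over $Y$, for the diagonal action given by a representation $\pi_1(Y)\to\operatorname{Aut}(N)$.*
2. *$Y$ is a finite étale quotient of a complex torus.*
3. *$N$ is a rationally connected projective manifold, and $\phi$ is a maximal rationally connected (MRC) fibration.*
4. *The splitting $\widetilde X\cong\mathbb C^m\times N$ is a holomorphic isometry, for a flat Kähler metric on $Y$ and a Kähler metric with $H\geq0$ on $N$.*

### Previous proofs

Rational connectedness for $H>0$ was proved by Heier–Wong [HW] for projective manifolds and by Yang [Ya] for Kähler manifolds. Matsumura [Ma1] proved Theorem A for projective $X$. S. Zhang and X. Zhang [ZZ1] proved that pseudo-effective invertible subsheaves of $\Omega^p_X$ are parallel, and deduced Theorem A for simply connected $X$.

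I know of two proofs of the general case.

* **Matsumura [Ma2]** starts from the main theorems of [Ma1] and [ZZ1]. He shows that $X$ is special in Campana's sense, and applies the theorem that linear representations of the fundamental group of a special manifold have virtually abelian image. He then uses Albanese and relative Albanese maps, positivity of direct images, and Höring's theorem on foliations with a rationally connected leaf [Hö].
* **Zhang–Zhang [ZZ2]** treat more general curvature conditions by a more direct route. They apply an integral inequality to the MRC fibration of the Kähler manifold $X$, and conclude with the theorems of Höring and Ehresmann. This requires Ou's theorem [Ou] that a non-uniruled compact Kähler manifold has pseudo-effective canonical bundle. Li, Sun, Wang and Zhou [LSWZ] recently reproved Ou's theorem through a variational problem for holomorphic discs and Gromov compactness.

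In both proofs, the passage from projective to Kähler manifolds rests on a substantial additional theory.

### What is new

We replace that theory by the following statement. It is proved directly, before anything is known about $\pi_1(X)$ or about compactness of the non-flat factor.

**Theorem B.** *Let $(X,g,J)$ be a compact Kähler manifold with $H\ge0$. There is a parallel $g$-orthogonal complex structure $J'$ on $X$ such that $(X,J')$ is projective and $J'=J$ on the orthogonal complement of the flat de Rham factor.*

To my knowledge this reduction is new. Cao [Ca] deduced algebraic approximation from the structure theorem in the case of semi-positive Ricci curvature. Here the deduction goes in the opposite direction.

The rest of the proof also becomes shorter.

* The projective case is a dimension count on the universal cover (§5). We never have to turn a rational map into a morphism, so the theorems of Höring and Ehresmann are not needed.
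* The Bochner lemma (§3) is a variant of [ZZ1, Theorem 1.4], which builds on [Ma1]. The function $f$ and the tensor $B$ in its proof come from [ZZ1]. The forms we need are visibly closed, so a single divergence identity in $W^{1,2}$ replaces the Bedford–Taylor calculus used there.

No result of [Ma1], [Ma2], [ZZ1], [ZZ2] or [Ou] is assumed.

## 2. Standard results and notation

Besides Hodge theory and basic properties of plurisubharmonic (psh) functions, we use the following results.

**(S1) de Rham decomposition** [KN]. A complete simply connected Kähler manifold is holomorphically isometric to $\mathbb C^m\times N$, where $N$ is a Kähler manifold with no nonzero parallel vector field.

**(S2) Kodaira's embedding theorem** [Ko]. A compact complex manifold with a Kähler form whose class is rational is projective.

**(S3) Bieberbach's theorem** [Wo]. In a discrete cocompact group of isometries of Euclidean space, the translations form a lattice and have finite index.

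**(S4) MRC fibrations of projective manifolds** [C2, KMM], [GHS, Corollary 1.4], [BDPP, Corollary 0.3]. A projective manifold $M$ has a dominant rational map $h:M\dashrightarrow Z$ to a projective manifold with two properties. First, $h$ restricts to a proper submersion $M^\circ\to Z^\circ$ between nonempty Zariski open sets, with rationally connected fibres. Second, either $Z$ is a point or $K_Z$ is pseudo-effective, meaning that it has a singular Hermitian metric with psh local weights.

**(S5)** A rationally connected projective manifold is simply connected [C1, KMM].

The deepest of these is (S4). It is already used for $H>0$ in [HW, Ya], and it or its Kähler generalization is used in both earlier proofs of Theorem A.

From now on $(X,g,J)$ is compact Kähler with $H\ge0$, and $\omega=g(J\cdot,\cdot)$. Write
$$\widetilde X=\mathbb C^m\times N$$
as in (S1). We do not yet know that $N$ is compact.

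The parallel vector fields of $\widetilde X$ span exactly the directions tangent to $\mathbb C^m$. Deck transformations therefore preserve the tangent distributions of both factors. So each $\gamma\in\pi_1(X)$ acts as a product $(\gamma_1,\gamma_2)$ of holomorphic isometries, and the real tangent bundle has a parallel, orthogonal, $J$-invariant splitting
$$TX=E\oplus W.$$
Here $E$ comes from $\mathbb C^m$ and is flat, while $W$ comes from $N$. We will use the following fact:

$$\text{every flat parallel subbundle of }T^{1,0}X\text{ is contained in }E^{1,0}.\tag{1}$$

Indeed, the lift of such a subbundle to $\widetilde X$ is spanned by parallel vector fields.

## 3. The Bochner lemma

We begin with a pointwise lemma. Its first part is the averaging argument of Berger and Royden [Ro]. For its second part compare [Ya].

**Lemma 1.** *For any finite family of vectors $v_I\in T_x^{1,0}X$,*
$$\sum_{I,K}R(v_I,\bar v_I,v_K,\bar v_K)\ge0 .$$
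*If equality holds, then $R(\xi,\bar\xi,v,\bar v)\ge0$ for all $\xi\in T^{1,0}_xX$ and all $v$ in the span of the $v_I$.*

*Proof.* Let $z_I$ be independent standard complex Gaussian variables. By the Kähler symmetries of $R$, the expectation of $H(\sum z_Iv_I)$ is twice the displayed sum. This proves the inequality. It also shows that equality forces $H=0$ on the span of the $v_I$. For $v$ in that span and $t>0$, we then have
$$0\le\frac1{2\pi}\int_0^{2\pi}H(v+te^{is}\xi)\,ds=4t^2R(\xi,\bar\xi,v,\bar v)+t^4H(\xi).$$
Divide by $t^2$ and let $t\to0$. ∎

Let $U$ be a unitary flat vector bundle on $X$. Let $L$ be a holomorphic line bundle with a singular metric $e^{-\psi}$ whose local weights $\psi\not\equiv-\infty$ are psh. Let
$$\eta\in H^0(X,\Omega_X^p\otimes U\otimes L^{-1}),\qquad p\ge1 .$$
In a parallel unitary frame of $U$ and a holomorphic frame of $L$, the section $\eta$ is a tuple $(\eta^a)$ of holomorphic $p$-forms.

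The function $e^\psi$ lies in $W^{1,2}_{\rm loc}$. To see this, note that in a coordinate chart it is nonnegative, locally bounded and subharmonic. Its mollifications $u$ therefore satisfy $2|\nabla u|^2\le\Delta(u^2)$. Integration against a cutoff function bounds their gradients in $L^2_{\rm loc}$.

Thus $\partial(e^\psi\eta)$ has $L^2_{\rm loc}$ coefficients. Its vanishing is independent of the frames, because a change of frame of $L$ multiplies $e^\psi\eta$ by an invertible antiholomorphic function.

**Lemma 2.** *Suppose that $\partial(e^\psi\eta)=0$ almost everywhere. Then $\iota_\xi\eta=0$ for every $\xi\in W$. If moreover $L$ is trivial and $\psi=0$, then $\eta$ is parallel.*

*Proof.* We may assume $\eta\ne0$. Take components in a unitary frame $(e_i)$ of $T^{1,0}X$. Write $\eta_{iI}=\eta^a_{i\,i_2\dots i_p}$, where $I=(a,i_2,\dots,i_p)$ runs over all tuples. Put
$$|\eta|^2=\sum_{i,I}|\eta_{iI}|^2,\qquad v_I=\sum_i\overline{\eta_{iI}}\,e_i,\qquad f=e^\psi|\eta|^2,\qquad B=e^\psi\sum_Iv_I\otimes\bar v_I .$$
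The function $f$ and the semi-positive Hermitian tensor $B$ are globally defined, bounded, and of class $W^{1,2}$. For a Hermitian tensor $C$, write $R(C,B)=\sum R_{i\bar jk\bar l}\,C^{i\bar j}B^{k\bar l}$. Lemma 1 gives $R(B,B)\ge0$.

*Step 1: the Bochner inequality.* If $\psi$ is smooth, the usual formula for the squared norm of a holomorphic section reads
$$\partial\bar\partial f(\xi,\bar\xi)=e^\psi\big|\nabla_\xi\eta+(\partial_\xi\psi)\eta\big|^2+f\,\partial\bar\partial\psi(\xi,\bar\xi)+p\,e^\psi\sum_IR(\xi,\bar\xi,v_I,\bar v_I)\tag{2}$$
for $\xi\in T^{1,0}X$. The first two terms on the right are nonnegative, so
$$\partial\bar\partial f(\xi,\bar\xi)\ge p\,R(\xi\otimes\bar\xi,B).$$
For general $\psi$ this inequality holds in the sense of currents. Indeed, it is local, and we may apply it to smooth psh functions decreasing to $\psi$ and use dominated convergence.

Testing against a smooth semi-positive Hermitian tensor $C$ gives
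$$-\int_X\sum_{i,j}(\nabla_iC^{i\bar j})\,\partial_{\bar j}f\ \ge\ p\int_XR(C,B).\tag{3}$$
Both sides are continuous in $C$ for the $W^{1,2}$ norm. A partition of unity and convolution in charts show that $B$ is a $W^{1,2}$ limit of smooth semi-positive tensors. Hence (3) also holds for $C=B$.

*Step 2: the divergence of $B$.* Put $\theta=e^\psi\eta$. The hypothesis $\partial\theta=0$ says that
$$\nabla_j\theta^a_{i_1\dots i_p}=\sum_{s=1}^p\nabla_{i_s}\theta^a_{i_1\dots j\dots i_p},$$
with $j$ in the $s$-th place on the right. Multiply by $\overline{\eta^a_{i_1\dots i_p}}$ and sum over $a,i_1,\dots,i_p$. By antisymmetry, the $p$ terms on the right contribute equally. Since $\eta$ is holomorphic, $\nabla_i\bar\eta=0$. We obtain, almost everywhere,
$$\partial_jf=p\sum_{i,I}\overline{\eta_{iI}}\,\nabla_i\theta_{jI}=p\sum_i\nabla_iB^{i\bar j}.$$
So (3) with $C=B$ becomes
$$-\frac1p\int_X|\partial f|^2\ \ge\ p\int_XR(B,B)\ \ge\ 0 .$$
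Therefore $f$ equals a constant $c$ and $R(B,B)=0$, almost everywhere.

*Step 3: the equality case.* We have $c>0$ because $\eta\neq0$. Since $e^\psi$ is locally bounded, the continuous function $|\eta|^2$ has no zeros. Hence $\psi=\log c-\log|\eta|^2$ almost everywhere, and so everywhere, as $\psi$ is psh. In particular $\psi$ is smooth and $R(B,B)\equiv0$.

Now (2) applies, with left side zero. By Lemma 1, for each $\xi$ the Hermitian form $v\mapsto R(\xi,\bar\xi,v,\bar v)$ is semi-positive on $S=\operatorname{span}(v_I)$. Thus all three terms on the right of (2) are nonnegative, and all three vanish.

The vanishing of the first term says that $\eta$ is parallel for the Chern connection of $\Omega^p_X\otimes U\otimes L^{-1}$. Hence $B$ is parallel, and its image $S$ is a parallel subbundle of $T^{1,0}X$.

The vanishing of the third term says that the semi-positive form above vanishes on the spanning vectors $v_I$. It therefore vanishes on all of $S$. By polarization, $S$ is flat.

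By (1), $S\subset E^{1,0}$. For $\xi\in W^{1,0}$, the components of $\iota_\xi\eta$ are then $\sum_i\xi^i\eta_{iI}=\langle\xi,v_I\rangle=0$. ∎

## 4. Making the manifold projective

**Lemma 3.** *Let $\alpha$ be a real harmonic $2$-form on $X$. Then $\alpha(E,W)=0$, the restriction $\alpha|_E$ is parallel, and $\alpha|_W$ is $J$-invariant.*

*Proof.* The component $\alpha^{2,0}$ is harmonic, hence closed and holomorphic. By Lemma 2 it vanishes on $W$. So $\alpha|_W$ has type $(1,1)$, which means that it is $J$-invariant.

Let $e$ be a local parallel section of $E$. The contraction $\iota_e$ anticommutes with $d^*$, because the $1$-form dual to $e$ is closed. The Lie derivative $\mathcal L_e=d\iota_e+\iota_ed$ commutes with $d^*$, because $e$ is a Killing field. The Hodge Laplacian $\Delta_d$ therefore satisfies
$$\Delta_d\,\iota_e-\iota_e\Delta_d=d^*\mathcal L_e-\mathcal L_ed^*=0 .$$
It follows that $\beta:e\mapsto\iota_e\alpha$ is a harmonic $1$-form on $X$ with values in the unitary flat bundle $U=E^*\otimes_{\mathbb R}\mathbb C$.

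The Laplacian preserves types, so $\beta^{1,0}$ is also harmonic. As $X$ is compact, $\beta^{1,0}$ is closed, and hence holomorphic. By Lemma 2 it is parallel and vanishes on $W$. The same is then true of $\beta=\beta^{1,0}+\overline{\beta^{1,0}}$. This says that $\alpha|_E$ is parallel and $\alpha(E,W)=0$. ∎

**Proof of Theorem B.** The form $\omega$ is harmonic, and $H^2(X,\mathbb Q)$ is dense in $H^2(X,\mathbb R)$. So we can choose a real harmonic $2$-form $\alpha$ with rational class, close enough to $\omega$ that
$$\alpha(u,Ju)>0\qquad\text{for all nonzero }u\in TX.$$
In particular $\alpha|_E$ is nondegenerate.

Write $\alpha(u,v)=g(Au,v)$ for $u,v\in E$. The endomorphism $A$ of $E$ is skew-adjoint and invertible, and it is parallel by Lemma 3. Let $P=(-A^2)^{1/2}$. This endomorphism is positive definite, parallel, and commutes with $A$. Define
$$J'=P^{-1}A\quad\text{on }E,\qquad J'=J\quad\text{on }W .$$

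Then $J'$ is parallel and $g$-orthogonal, and $J'^2=-1$. On $\widetilde X$ it is the product of a constant complex structure on $\mathbb R^{2m}$ and the original complex structure of $N$. In particular it is integrable.

We check that $\alpha$ is a Kähler form for $J'$.

* On $E$, the form $\alpha$ is $J'$-invariant because $J'$ is orthogonal and commutes with $A$. Also $\alpha(u,J'u)=g(Pu,u)>0$ for $u\neq0$.
* On $W$, it is $J'$-invariant by Lemma 3, and positive by the choice of $\alpha$.
* There are no mixed terms, by Lemma 3.

Since $\alpha$ is closed and has rational class, $(X,J')$ is projective by (S2). ∎

## 5. The non-flat factor

**Proposition 4.** *The manifold $N$ is projective and rationally connected.*

*Proof.* Take $J'$ as in Theorem B. Euclidean space $\mathbb R^{2m}$ with any constant orthogonal complex structure is holomorphically isometric to $\mathbb C^m$. So the universal cover of the Kähler manifold $(X,g,J')$ is again $\mathbb C^m\times N$, with the same Kähler manifold $N$. In particular $(X,g,J')$ has $H\ge0$. In proving the proposition, we may therefore assume that $X$ is projective.

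Let $h:X\dashrightarrow Z$ be as in (S4). Put $p=\dim Z$, and let $F$ be a fibre of $X^\circ\to Z^\circ$. We claim that
$$\dim F\ge\dim N.\tag{4}$$

This is clear if $p=0$, so suppose $p\geq 1$. The map $h$ is a morphism outside an algebraic subset of codimension at least two. On the complement of this subset, consider:

* the algebraic line bundle $L=h^*K_Z$;
* the section $\eta$ of $\Omega^p_X\otimes L^{-1}$ given by pulling back $p$-forms;
* the pull-back $e^{-\psi}$ of a singular metric on $K_Z$ with psh weights.

On a smooth variety, algebraic line bundles, their holomorphic sections, and psh functions extend across algebraic subsets of codimension at least two. So $L$, $\eta$ and $e^{-\psi}$ extend to $X$, and the weights remain psh.

Near a point of $X^\circ$, choose coordinates $(z,t)$ with $h(z,t)=z$. In the corresponding frame of $L$, we have $\eta=dz_1\wedge\dots\wedge dz_p$, and $\psi$ depends only on $z$. Hence $\partial(e^\psi\eta)=0$ on $X^\circ$, which has full measure in $X$. By Lemma 2, $W$ lies in the kernel of $\eta$. Along $F$ this kernel is $TF$, which proves (4).

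By (S5), $F$ is simply connected. The inclusion $F\subset X$ therefore lifts to a holomorphic embedding $F\to\mathbb C^m\times N$. Its first component is constant because $F$ is compact. So $F$ embeds in $N$. The image is closed by compactness and open by (4). Hence $N\cong F$. ∎

## 6. Proof of Theorem A

We return to the original complex structure $J$. The group $\Gamma=\pi_1(X)$ acts on $\mathbb C^m\times N$ by products $(\gamma_1,\gamma_2)$ of holomorphic isometries. By Proposition 4, $N$ is compact. The action of $\Gamma$ on $\mathbb C^m$ is therefore properly discontinuous and cocompact.

This action is also free. The stabilizer $G$ of a point $z\in\mathbb C^m$ is finite and acts freely on $\{z\}\times N$. So $N/G$ is a projective manifold, and it is rationally connected because $N$ is. By (S5), the connected covering $N\to N/G$ has degree one. Thus $G$ is trivial.

It follows that $Y=\mathbb C^m/\Gamma$ is a compact flat Kähler manifold with $\pi_1(Y)=\Gamma$. The projection
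$$\phi:X=(\mathbb C^m\times N)/\Gamma\longrightarrow Y$$
is a locally constant fibration with fibre $N$ and representation $\gamma\mapsto\gamma_2$. This proves (b1). The splitting of $\widetilde X$ is a holomorphic isometry by construction, and the factor $N$ inherits $H\ge0$. This proves (b4).

By (S3), the elements of $\Gamma$ that act on $\mathbb C^m$ by translations form a lattice $\Lambda\cong\mathbb Z^{2m}$ of finite index in $\Gamma$. This proves (a). The map $\mathbb C^m/\Lambda\to Y$ is a finite étale cover by a torus, which proves (b2).

Finally, $N$ is projective and rationally connected by Proposition 4. Every holomorphic map $\mathbb P^1\to Y$ lifts to $\mathbb C^m$ and is therefore constant. So $\phi$ is an MRC fibration, which proves (b3). ∎
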